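\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]

\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm I\hspace{-1pt}I}}
\newcommand{\bs}{\bar s}
\newcommand{\bt}{\bar t}
\newcommand{\bz}{\bar z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\BB}{\mathbb B}
\newcommand{\WW}{\mathbb W}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
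\newcommand{\rvac}{|0\rangle}
\newcommand{\Ups}{\Upsilon}

\begin{document}

\begin{center}
{\LARGE\bf Zeros of Off-Shell Bethe Vectors\\[2mm]
in $\fg$-Invariant Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The zeros of the off-shell Bethe vectors built from Yangian currents are
determined for every simple Lie algebra $\fg$. The highest weight is
rational, and its degrees obey a lower bound which is linear in the numbers of
Bethe parameters. The polynomial Bethe vector then vanishes if and only if its
parameters lie on a Serre stratum or contain a chain from a zero of the
highest weight to a pole. We also find the ideal generated by its components
and prove that Bethe vectors with different parameters are linearly
independent, under an explicit bound of the same kind.
\end{abstract}

\section{Introduction}

The algebraic Bethe ansatz looks for eigenvectors of a $\fg$-invariant transfer
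matrix in a family of vectors $\BB(\bt)$, the off-shell Bethe vectors, which
depend on colored parameters $\bt$. In higher rank this family was first
obtained by nesting \cite{KR} and later by a trace formula \cite{TV}. A third
construction expresses it as a projection of a product of Drinfeld currents.
It was developed for quantum affine algebras in \cite{EKhP} and for the
Yangian double of $\mathfrak{gl}(m|n)$ in \cite{HLPRS17}.

Recently Liashyk, Pakuliak and Ragoucy \cite{LPR} proved that, for the four
classical series, the projection formula satisfies the relations which define
off-shell Bethe vectors in \cite{LPR-RR}. Their theorem identifies two
vector-valued rational functions. It does not say for which values of $\bt$
this function gives a nonzero state. Using the Serre relations
\cite{E,LPR-SR}, they exhibit some zeros and discuss how these meet the poles
of the normalization. This leaves open whether there are other zeros, what
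their orders are, and whether different parameters give independent states.
The non-vanishing theorems known to us concern on-shell vectors; see
\cite{TV95,MTV} for $\mathfrak{sl}_2$ chains and \cite{CS,V} for Gaudin models.

We answer these questions for all simple $\fg$, the exceptional algebras
included. Let $k_i$ be the number of parameters of color $i$, and let $m_i$ be
the degree of the $i$-th component of the highest weight. We attach to $\bt$ a
directed graph. If
\[
m_i\ \geq\ 2k_i-1+\sum_{j\ \text{adjacent to}\ i}k_j
\]
for every color that occurs, then the polynomial form of $\BB(\bt)$ vanishes
exactly when this graph has an oriented cycle. No genericity is required of the
highest weight or of the parameters. One consequence is that the Bethe
equations are necessary, and not only sufficient, for a nonzero Bethe vector
with distinct parameters to be a highest weight vector of $\fg$.

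Several of our tools have earlier sources. Shuffle algebras, wheel conditions
and the residue pairing go back to \cite{FO,E}, and we use the pairing in the
manner of \cite{N}. Shuffle bimodules, of which our ideal is a variant, were
applied to the Bethe ansatz in \cite{FJMM}. Our graph is a part of the quiver of
\cite{HL} with one vertex added. The sum formula for scalar products is due to
Korepin \cite{K} and Reshetikhin \cite{R} in low rank, and was proved for
$\mathfrak{gl}(m|n)$ and $\mathfrak{o}_{2n+1}$ in \cite{HLPRS-SP,LPR-SP}. We
prove the forms of these tools that we need, so that our only essential input
is the PBW theorem. The step which yields non-vanishing is to read the sum
formula as a linear relation between the numerator and the denominator of the
highest weight, with coefficients of bounded degree.

Section~\ref{sec2} describes the projection and the shuffle algebra. The main
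theorem~\ref{main} is stated and proved in section~\ref{sec3}.
Section~\ref{sec4} describes the zeros and poles explicitly, and gives a
non-vanishing theorem for chains in which some $m_i$ are small.
Appendix~\ref{app} contains examples in which the bound cannot be lowered.

\section{Currents, projection and shuffle algebra}\label{sec2}

Let $\fg$ be a simple Lie algebra with simple roots $\alpha_i$, $i\in\Gamma$.
Put $\fb_{ij}=(\alpha_i,\alpha_j)/2$ and $\fa_{ij}=2\fb_{ij}/\fb_{ii}$. We
write $i\sim j$ if $i\neq j$ and $\fb_{ij}\neq0$. The deformation parameter is
set to $1$.

Every variable carries a color $i\in\Gamma$. A collection $\bt=\{\bt^i\}$ of
weight $\beta=\sum k_i\alpha_i$ has $k_i$ variables of color $i$. We put
\[
k=\sum_i k_i,\qquad \nu_i=\sum_{j\sim i}k_j ,
\]
and denote by $\Lambda_\beta$ the ring of polynomials in such a collection
which are symmetric in each color. Choose signs
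$\epsilon_{ij}=-\epsilon_{ji}$ for $i\sim j$. For $x$ of color $i$ and $y$ of
color $j$ let
\begin{equation}\label{omega}
\omega(x,y)=\begin{cases}
(x-y+\fb_{ii})/(x-y),& i=j,\\
\epsilon_{ij}\,(x-y+\fb_{ij}),& i\sim j,\\
1,&\text{otherwise}.
\end{cases}
\end{equation}
Then
\begin{equation}\label{ratio}
\frac{\omega(y,x)}{\omega(x,y)}=\frac{x-y-\fb_{ij}}{x-y+\fb_{ij}},\qquad
\omega(-x,-y)=\pm\,\omega(y,x),
\end{equation}
with the minus sign exactly when $i\sim j$.

A function of one or two variables applied to collections means the product
over their elements. For instance $\psi(\bt)=\prod_i\prod_{x\in\bt^i}\psi_i(x)$.
When $\bt$ is enumerated as $t_1,\dots,t_k$, with colors $i_1,\dots,i_k$, we put
\[
\omega_<(\bt)=\prod_{a<b}\omega(t_a,t_b),\qquad
\Delta(\bt)=\prod_{a<b,\ i_a=i_b}(t_a-t_b).
\]
The expansion \emph{at large $\bt$} is the expansion in the field
$\CC((t_k^{-1}))\cdots((t_1^{-1}))$, that is, in the domain
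$|t_1|\gg\dots\gg|t_k|\gg1$, the other variables being fixed.

\subsection{The Yangian and its highest weight modules}

The Yangian $Y(\fg)$ \cite{D} has generators $X^+_{i,r}=E_{i,r}$,
$X^-_{i,r}=F_{i,r}$ and commuting generators $H_{i,r}$, where $i\in\Gamma$ and
$r\geq0$. The relations are
\begin{gather}
[E_{i,r},F_{j,s}]=\delta_{ij}H_{i,r+s},\qquad
[H_{i,0},X^\pm_{j,s}]=\pm2\fb_{ij}X^\pm_{j,s},\notag\\
[H_{i,r+1},X^\pm_{j,s}]-[H_{i,r},X^\pm_{j,s+1}]
=\pm\fb_{ij}\{H_{i,r},X^\pm_{j,s}\},\label{HX}\\
[X^\pm_{i,r+1},X^\pm_{j,s}]-[X^\pm_{i,r},X^\pm_{j,s+1}]
=\pm\fb_{ij}\{X^\pm_{i,r},X^\pm_{j,s}\},\label{XX}\\
\mathop{\rm Sym}_{r_1,\dots,r_{1-\fa_{ij}}}
[X^\pm_{i,r_1},\dots[X^\pm_{i,r_{1-\fa_{ij}}},X^\pm_{j,s}]\dots]=0,
\qquad i\neq j.\label{Serre}
\end{gather}
We use the PBW theorem \cite{L} (see also \cite[Appendix B]{FT}) in the
following standard form. The Yangian has a triangular decomposition
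$Y^-\otimes\CC[H_{i,r}]\otimes Y^+$. The algebra $Y^-$ is presented by the
$F_{i,r}$ with the relations \eqref{XX} and \eqref{Serre}. For the filtration
$\deg F_{i,r}=r$ one has ${\rm gr}\,Y^-\cong U(\mathfrak n_-[u])$, with
$F_{i,r}\mapsto f_iu^r$.

Let $H_i(u)=1+\sum_{r\ge0}H_{i,r}u^{-r-1}$. We denote by $L(\psi)$ the
irreducible module generated by a vector $\rvac$ such that
\begin{equation}\label{vac}
E_{i,r}\rvac=0,\qquad H_i(u)\rvac=\psi_i(u)\rvac,\qquad
\psi_i(u)=\frac{A_i(u)}{D_i(u)} .
\end{equation}
Here $A_i$ and $D_i$ are arbitrary coprime monic polynomials of the same degree
$m_i$, which we call the degree of $\psi_i$. All finite-dimensional irreducible
modules are of this form. The module $L(\psi)$ has a nondegenerate symmetric
bilinear form $(\cdot,\cdot)$ for which $\rvac$ has square $1$ and $E_{i,r}$ is
adjoint to $F_{i,r}$.

\subsection{The projection}

Let $\cF$ be the algebra generated by $F_{i,r}$, $r\in\ZZ$, with the relations
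\eqref{XX} and \eqref{Serre}. The currents are
$F_i(u)=\sum_{r\in\ZZ}F_{i,r}u^{-r-1}$. A \emph{word} is a product of
generators, and its degree is the sum of its mode numbers. Let $\cN$ be the
span of the words which have an initial segment of negative degree. It is a
right ideal.

\begin{lemma}\label{proj}
The algebra $Y^-$ embeds in $\cF$, and $\cF=Y^-\oplus\cN$. Every element of
$\cF$ of nonzero weight is a combination of words of negative degree and of
words whose last mode number is non-negative.
\end{lemma}

\begin{proof}
The shift $\sigma:F_{i,r}\mapsto F_{i,r+1}$ preserves the relations. Thus $\cF$
is the direct limit of the algebras $\cF^{(N)}$ presented by the generators
with $r\geq-N$, and $\sigma^N$ identifies $\cF^{(N)}$ with $Y^-$.

For each positive root $\alpha$ of height $h$, fix a nonzero bracket
$[f_{i_1},[\dots,f_{i_h}]]$ of weight $-\alpha$. Let $F_{\alpha,r}$ be the same
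bracket of the $F_{i_a,r_a}$ with $r_a=\lfloor(r+a-1)/h\rfloor$. Then
$\sum r_a=r$ and $\sigma F_{\alpha,r}=F_{\alpha,r+h}$. Order these elements so
that those with $r<0$ come first. By the PBW theorem, the ordered monomials in
the $F_{\alpha,r}$ with $r\geq-Nh$ form a basis of $\cF^{(N)}$. Hence $Y^-$
embeds in $\cF$, the ordered monomials form a basis of $\cF$, and a word of
degree $n$ is a combination of ordered monomials of degree at most $n$. The
last assertion follows by looking at the last factor of an ordered monomial.

Let $\cN'$ be the span of the ordered monomials having a factor with $r<0$.
Then $\cF=Y^-\oplus\cN'$ and $\cN'\subset\cN$. Conversely, let $X$ be a word of
negative degree, and let $M_-M_+$ be an ordered monomial split into its factors
with $r<0$ and with $r\geq0$. The element $XM_-$ has negative degree, so it is
a combination of ordered monomials $M'_-M'_+$ with $M'_-\neq1$. Reordering
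$M'_+M_+$ inside $Y^-$ shows that $XM_-M_+\in\cN'$. Thus $\cN=\cN'$.
\end{proof}

Let $P:\cF\to Y^-$ be the projection along $\cN$. Since $\cN$ is a right ideal,
\begin{equation}\label{Plin}
P(Xy)=P(X)\,y,\qquad y\in Y^- .
\end{equation}
For the classical series, the presentation used in \cite{LPR} differs from ours
by color-dependent shifts of the arguments of the currents
\cite[Section~2]{LPR-SR}. The projection $P_f^+$ of \cite{LPR} is the identity
on $Y^-$, it does not raise the degree, and its kernel is a right ideal. It
therefore kills $\cN$ and agrees with $P$ on products of the currents.

\subsection{The shuffle algebra and the residue pairing}

Let $\cR_\beta$ be the ring of fractions $f(\bz)/R(\bz)$, where
$f\in\Lambda_\beta$ and the $R_i(u)$ are nonzero polynomials. The shuffle
product
\begin{equation}\label{shuffle}
(f*g)(\bz)=\sum_{\rm part}f(\bz_\so)\,g(\bz_\st)\,\omega(\bz_\st,\bz_\so)
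\end{equation}
is associative on $\bigoplus_\beta\cR_\beta$. The sum runs over the partitions
of $\bz$ into collections of the weights of $f$ and $g$, and the poles of
$\omega$ cancel by symmetry.

Let $S=\bigoplus S_\beta$ be the subalgebra generated by the polynomials in one
variable. It is spanned by the polynomials
\begin{equation}\label{Ups}
\Ups(F_{i_1,r_1}\cdots F_{i_k,r_k})=
\mathop{\rm Sym}\Big(\prod_a z_a^{r_a}\prod_{a<b}\omega(z_b,z_a)\Big),
\qquad r_a\geq0,
\end{equation}
where Sym is the sum over the permutations preserving colors. This formula shows
that $S_\beta$ is an ideal of $\Lambda_\beta$. By \eqref{ratio}, $S_\beta$ is
stable under $\bz\mapsto-\bz$. We put $\widehat S_\beta=\cR_\beta S_\beta$.
Clearing denominators shows that $\widehat S$ is closed under $*$.

For $f\in\cR_\beta$ we define a linear functional $\varphi_f$ on the free
algebra generated by the $F_{i,r}$, $r\in\ZZ$, by the expansion at large $\bz$
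\begin{equation}\label{phi}
\varphi_f\big(F_{i_1}(z_1)\cdots F_{i_k}(z_k)\big)=f(\bz)/\omega_<(\bz).
\end{equation}
We call $f$ \emph{admissible} if $\varphi_f$ descends to $\cF$.

For a subset $\gamma$ of the variables, let $\deg_\gamma f$ be the degree of
$f$ in $\lambda$ when these variables are multiplied by $\lambda$. Let
$e(\gamma)$ be the number of pairs of variables of adjacent colors with at
least one member in $\gamma$. We call $f$ \emph{decreasing} if
\begin{equation}\label{decr}
\deg_\gamma f\leq e(\gamma)-|\gamma|\qquad\text{for all }\gamma .
\end{equation}
We write $e$ for the value of $e(\gamma)$ on the set of all variables.

\begin{lemma}\label{pair}\hfill
\begin{enumerate}
\item[\rm(a)] A function $f$ is decreasing if and only if $\varphi_f$ kills the
words with an initial segment of negative degree. Shuffle products of
decreasing functions are decreasing.
\item[\rm(b)] If $g\in S$ has nonzero weight, then $\varphi_{f*g}$ kills the
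words in non-negative modes.
\item[\rm(c)] The map $\Ups$ is well defined on $Y^-$, and for $X,X'\in Y^-$
\begin{equation}\label{shap}
(X\rvac,X'\rvac)=\varphi_{\psi\Ups(X')}(X).
\end{equation}
\item[\rm(d)] The admissible functions form an ideal of $\cR_\beta$. It
contains $\widehat S_\beta$ and is stable under
$\partial=\sum_a\partial/\partial z_a$.
\item[\rm(e)] For $k\geq1$, an admissible polynomial of degree at most $e-k$ is
zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Enumerate the variables so that $\gamma=\{z_1,\dots,z_l\}$. The monomial
$\prod z_a^{-r_a-1}$ has $\gamma$-degree $-l-(r_1+\dots+r_l)$. Expansion at
large $\bz$ preserves the $\gamma$-degree of the inverse of each linear factor
in the denominator of \eqref{phi}. So the largest $\gamma$-degree of a monomial
in \eqref{phi} is $\deg_\gamma f-e(\gamma)$. This proves the first claim. The
second holds term by term in \eqref{shuffle}.

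(b) By associativity we may assume that $g$ has one variable. In the term of
$(f*g)/\omega_<$ in which $g$ is evaluated at $z_a$, this variable occurs only
in the factor $g(z_a)\prod_{b<a}\omega(z_a,z_b)/\omega(z_b,z_a)$. Its expansion
has no negative powers of $z_a$.

(c) We first take $X$ and $X'$ in the free algebra on the non-negative modes.
Write $F_j[z^r]=F_{j,r}$ and extend linearly. By \eqref{HX} and \eqref{ratio},
\[
H_i(u)\,F_j[p]=F_j\big[p(z)\,\omega(z,u)/\omega(u,z)\big]\,H_i(u),
\]
where $u$ has color $i$ and the ratio is expanded at large $u$. Commuting
$E_{i,r}$ through a word $X'$ gives $E_{i,r}X'\rvac=X''\rvac$ with
\[
\Ups(X'')(\bz)=\mathop{\rm Res}_u\ u^r\,\psi_i(u)\,
\frac{\Ups(X')(u,\bz)}{\omega(u,\bz)} ,
\]
where Res is the coefficient of $u^{-1}$. Indeed, the commutator with the
$a$-th letter gives the terms of \eqref{Ups} in which $u$ occupies the $a$-th
place. Induction on the length of $X$ proves \eqref{shap}.

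Now take $\psi_i=1+\eta_iu^{-N}$ and extract the coefficient of
$\prod\eta_i^{k_i}$. It follows that $\varphi_{\Ups(X')}(\sigma^{-N}X)$ depends
only on the images of $X$ and $X'$ in $Y^-$. After a large shift, every word of
$\cF$ is a word of $Y^-$, and every relation of $\cF$ is a relation of $Y^-$.
Hence $\Ups$ is well defined on $Y^-$, and the elements of $S$ are admissible.

(d) Multiplying $f$ by the $n$-th power sum of color $i$, $n\in\ZZ$, composes
$\varphi_f$ with the derivation $F_j(z)\mapsto\delta_{ij}z^nF_j(z)$. Applying
$\partial$ composes it with the derivation $F_j(z)\mapsto F'_j(z)$. Both
derivations preserve the ideal of relations. Any element of $\cR_\beta$ expands
as a series of polynomials in these power sums, of decreasing degrees, and only
finitely many terms contribute on a given word.

(e) For such a polynomial $f$, the series \eqref{phi} has degree at most $-k$
and has no negative powers of $z_k$. So $\varphi_f$ kills both kinds of words in
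the last assertion of lemma~\ref{proj}.
\end{proof}

In particular, $\varphi_f=\varphi_f\circ P$ whenever $f$ is admissible and
decreasing.

\section{Off-shell Bethe vectors}\label{sec3}

\begin{Def}\label{defB}
The off-shell Bethe vector of weight $\beta$ in $L(\psi)$ and its polynomial
form are
\begin{equation}\label{BV}
\BB(\bt)=\omega_<(\bt)\,P\big(F_{i_1}(t_1)\cdots F_{i_k}(t_k)\big)\rvac,
\qquad \WW(\bt)=D(\bt)\,\BB(\bt).
\end{equation}
The functions $(\WW(\bt),w)$, $w\in L(\psi)$, are the components of $\WW$. They
form a vector space $\cC_\beta$.
\end{Def}

Proposition~\ref{poly} below shows that $\cC_\beta\subset\Lambda_\beta$, so
$\WW$ can be evaluated at any collection of complex numbers. For the classical
series, the vector of \cite[Definition~3.2]{LPR} is, up to a nonzero constant
and the shifts mentioned above,
\begin{equation}\label{their}
\frac{\WW(\bt)}{D(\bt)\prod_i\prod_{a\neq b}(t^i_a-t^i_b+\fb_{ii})},
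\end{equation}
where the short simple root of $\mathfrak o_{2n+1}$ is omitted from the
product over $i$.

\begin{Def}\label{defG}
Let $\bt$ be a collection of complex numbers. The directed graph $G(\bt)$ has
as vertices the distinct pairs $(i,x)$ with $x\in\bt^i$, and one more vertex
$\infty$. Its arrows are
\begin{align*}
(i,x)&\to(j,y)&&\text{if }\ \fb_{ij}\neq0\ \text{ and }\ y=x+\fb_{ij}
\quad(j=i\text{ is allowed}),\\
\infty&\to(i,x)&&\text{if }\ A_i(x)=0,\\
(i,x)&\to\infty&&\text{if }\ D_i(x)=0 .
\end{align*}
An arrow of the first kind has cost $1$. The cost of any other arrow is the
multiplicity of the root $x$.
\end{Def}

We call $\bt$ \emph{simple} if its entries of each color are pairwise distinct.
We also need the space
\begin{equation}\label{ideal}
\cI_\beta=\sum_{\beta'+\beta''=\beta}(A\,S_{\beta'})*(D\,S_{\beta''}),
\end{equation}
where $A\,S_{\beta'}$ consists of the products $A(\bz)f(\bz)$ with
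$f\in S_{\beta'}$, and similarly for $D$. It is an ideal of $\Lambda_\beta$.

\begin{thm}\label{main}
Let $\fg$ be any simple Lie algebra and let $\psi$ be as in \eqref{vac}.
\begin{enumerate}
\item[\rm(i)] The components of $\WW$ are exactly the polynomials
$f\in\cI_\beta$ for which $f(\bt)/D(\bt)$ is decreasing. If $G(\bt)$ has an
oriented cycle, then $\WW(\bt)=0$.
\item[\rm(ii)] Suppose that
\begin{equation}\label{long}
m_i\geq2k_i+\nu_i-1\qquad\text{for all $i$ with $k_i>0$}.
\end{equation}
Then the components of $\WW$ generate the ideal $\cI_\beta$, and
\[
\WW(\bt)=0\quad\Longleftrightarrow\quad G(\bt)\ \text{has an oriented cycle}.
\]
If $\bt$ is simple, the order of vanishing of $\WW$ at $\bt$ is the least total
cost of a set of arrows whose removal leaves no oriented cycle.
\item[\rm(iii)] Let $\bt_{(1)},\dots,\bt_{(p)}$ be collections of weight $\beta$,
distinct up to permutations within colors, whose graphs have no oriented
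cycles. Let $n_i$ be the degree of the least common multiple of the $p$
polynomials $\prod_{y\in\bt^i_{(l)}}(u-y)$. If
\begin{equation}\label{longer}
m_i\geq n_i+k_i+\nu_i-1\qquad\text{for all $i$ with $k_i>0$},
\end{equation}
then $\WW(\bt_{(1)}),\dots,\WW(\bt_{(p)})$ are linearly independent.
\end{enumerate}
\end{thm}

\begin{proof}
We use propositions~\ref{comp}, \ref{sep} and \ref{zeros}, which are proved
below. Part (i) follows from propositions~\ref{comp} and \ref{zeros}.

For (ii), apply proposition~\ref{sep} to the maximal ideal $J$ of an arbitrary
collection, with $n_i=k_i$. It gives $\cI_\beta=\cC_\beta+J\cI_\beta$ for every
maximal ideal $J$ of $\Lambda_\beta$. By Nakayama's lemma,
$\cI_\beta=\Lambda_\beta\cC_\beta$. Hence $\WW$ has the same zeros and the same
orders of vanishing as $\cI_\beta$, and these are given by
proposition~\ref{zeros}.

For (iii), let $J$ be the ideal of the $p$ points, and take for $\Theta_i$ in
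proposition~\ref{sep} the least common multiples. Suppose that
$\sum c_l\WW(\bt_{(l)})=0$. The functional $f\mapsto\sum c_lf(\bt_{(l)})$ kills
$\cC_\beta$ and $J\cI_\beta$, so it kills $\cI_\beta$. By
proposition~\ref{zeros}, none of the $p$ points is a zero of this ideal. The
ideal therefore contains a polynomial which is nonzero at one prescribed point
and zero at the others. Thus all $c_l$ vanish.
\end{proof}

For $x\in\bt$ we write $\bt_x=\bt\setminus\{x\}$.

\begin{cor}\label{BE}
Assume \eqref{long}, and let $\bt$ be a simple collection whose graph has no
oriented cycle. Then $\WW(\bt)\neq0$. This vector is a highest weight vector of
$\fg$ if and only if the Bethe equations
\begin{equation}\label{Bethe}
A_i(x)\,\omega(\bt_x,x)=D_i(x)\,\omega(x,\bt_x),\qquad x\in\bt^i,\quad
i\in\Gamma,
\end{equation}
are satisfied.
\end{cor}

\begin{proof}
Fix $i$. The collections $\bt_x$, $x\in\bt^i$, are distinct, their graphs have
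no oriented cycles, and for them $n_j\leq k_j$. By theorem~\ref{main}(iii) the
vectors $\WW(\bt_x)$ are linearly independent. Now use proposition~\ref{zm}.
\end{proof}

Condition \eqref{long} holds in every sufficiently long homogeneous chain whose
site has non-constant Drinfeld polynomials at all nodes. Note also that in any
module with a vacuum vector \eqref{vac}, the submodule generated by the vacuum
maps onto $L(\psi)$, and this map sends Bethe vectors to Bethe vectors. So the
statements on non-vanishing and independence hold in such a module as well, at
the points where its vector $\WW$ is regular.

\subsection{Polynomiality}

\begin{prop}\label{poly}
Let $V$ be a module over a commutative $\CC$-algebra $K$, and let
$\xi:Y^-\to V$ be a linear map. Suppose that the monic polynomials
$R_i(u)=\sum_nR_{i,n}u^n\in K[u]$ satisfy
\begin{equation}\label{killR}
\sum_nR_{i,n}\,\xi(XF_{i,n+r})=0,\qquad X\in Y^-,\quad r\geq0,\quad i\in\Gamma .
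\end{equation}
Then $R(\bt)\,\omega_<(\bt)\,\xi P\big(F_{i_1}(t_1)\cdots F_{i_k}(t_k)\big)$ is
a polynomial. It is symmetric in each color and does not depend on the
enumeration. In particular this is true of $\WW(\bt)$.
\end{prop}

\begin{proof}
Put $g=\xi P\big(F_{i_1}(t_1)\cdots F_{i_k}(t_k)\big)$. The coefficient of
$\prod t_a^{-r_a-1}$ in $g$ vanishes unless all sums $r_1+\dots+r_l$ are
non-negative. So $g$ is an iterated Laurent series at large $\bt$.

The product $\Delta\,\omega_<$ is a polynomial. Consider the series
$\tilde g=R(\bt)\,\Delta(\bt)\,\omega_<(\bt)\,g$. By \eqref{XX}, and by
\eqref{Serre} for $\fb_{ij}=0$, it is unchanged when two neighbors of different
colors are exchanged in the enumeration, and it is skew-symmetric in each color.
The powers of $t_1$ in $\tilde g$ are bounded above. By \eqref{Plin} and
\eqref{killR}, no negative powers of $t_k$ occur. Any variable can be put first
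or last, so $\tilde g$ is a polynomial. Being skew-symmetric, it is divisible
by $\Delta(\bt)$.

For $\WW$ take $\xi(X)=X\rvac$ and $R_i=D_i$. The operator $E_{j,q}$ sends the
vector $\sum_nD_{i,n}F_{i,n+r}\rvac$ to
$\delta_{ij}\mathop{\rm Res}_u u^{q+r}A_i(u)\rvac=0$. This vector is therefore
zero in the irreducible module, which gives \eqref{killR}.
\end{proof}

By \eqref{BV} and lemma~\ref{pair}(a), the functions $(\BB(\bt),w)$ are
admissible and decreasing. The coefficients of the polynomial $\WW$ span the
corresponding weight space of $L(\psi)$, because the expansion of
$\BB/\omega_<$ contains every word in non-negative modes applied to $\rvac$.

\subsection{The highest coefficient}

For collections $\bs$ and $\bt$ of weight $\beta$ put
\begin{equation}\label{Z}
\begin{split}
Z(\bs|\bt)&=\omega_<(\bt)\,
\Ups P\big(F_{i_1}(t_1)\cdots F_{i_k}(t_k)\big)(\bs),\\
Q(\bs,\bt)&=\prod_i\prod_{x\in\bs^i}\prod_{y\in\bt^i}(x-y).
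\end{split}
\end{equation}
By \eqref{shuffle},
\begin{equation}\label{last}
\Ups(XF_{i,r})(\bs)=\sum_{x\in\bs^i}x^r\,\omega(x,\bs_x)\,\Ups(X)(\bs_x).
\end{equation}
So proposition~\ref{poly} applies to $\xi=\Ups$ in weight $\beta$, with
$K=\Lambda_\beta$ and $R_i(u)=\prod_{x\in\bs^i}(u-x)$. It shows that $QZ$ is a
polynomial.

\begin{prop}\label{HC}\hfill
\begin{enumerate}
\item[\rm(a)] If $x$ and $y$ have the same color, then near $y=x$
\begin{equation}\label{res}
Z(\bs,x|\bt,y)=\frac{\omega(\bt,y)\,\omega(x,\bs)}{y-x}\,Z(\bs|\bt)
+\text{\rm regular terms}.
\end{equation}
\item[\rm(b)] $Z(\bs|\bt)=Z(-\bt\,|-\bs)$.
\item[\rm(c)] As a function of either collection, $Z$ is decreasing and belongs
to $\widehat S_\beta$. When it is expanded at large values of the other
collection, its coefficients span $S_\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $y$ last and expand $Z/\omega_<$ in the preceding variables. Each
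coefficient is a polynomial in $y$ divided by $R_i(y)$. The sum of its polar
terms is the part of its expansion with negative powers of $y$. This part is
computed by \eqref{Plin} and \eqref{last}, and the result is \eqref{res}.

(b) We first show that for $k\geq1$
\begin{equation}\label{transl}
Z(\bs|\bt+\lambda)\to0\qquad\text{as }\lambda\to\infty,
\end{equation}
where $\lambda$ is added to all entries of $\bt$. Fix $\bs$. By \eqref{Z}, the
function $Z(\bs|\cdot)$ is admissible and decreasing, so its degree is at most
$e-k$. Expand $Z(\bs|\bt+\lambda)=\sum_n\lambda^nf_n(\bt)$ at large $\lambda$.
Each $f_n$ is a polynomial of degree at most $e-k-n$. It lies in the ideal
generated by the polynomials $\partial^j(QZ)$, so it is admissible by
lemma~\ref{pair}(d). By lemma~\ref{pair}(e), $f_n=0$ for $n\geq0$. This proves
\eqref{transl}.

A family of symmetric functions is determined by the following conditions:
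$Z=1$ for $\beta=0$, the product $QZ$ is a polynomial, and \eqref{res} and
\eqref{transl} hold. Indeed, by induction on $k$ the difference of two such
families is a polynomial satisfying \eqref{transl}, hence zero. The family
$Z(\bs+a|\bt+a)$ satisfies these conditions, so $Z$ is translation invariant.
Then $Z(-\bt\,|-\bs)$ satisfies \eqref{transl}. It satisfies \eqref{res} by
\eqref{ratio}, since the signs coming from $\bs$ and from $\bt$ cancel. This
proves (b).

(c) We have seen that $Z$ is decreasing in $\bt$. By \eqref{Z}, its
coefficients at large $\bt$ span $S_\beta$. Hence the polynomial $QZ$ has
coefficients in $S_\beta$, and $Z(\cdot|\bt)\in\widehat S_\beta$. The statements
with $\bs$ and $\bt$ exchanged follow from (b).
\end{proof}

\subsection{The sum formula and the components}

\begin{prop}\label{sumprop}
For collections $\bs$ and $\bt$ of the same weight,
\begin{equation}\label{sum}
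(\BB(\bs),\BB(\bt))=\sum_{\rm part}\psi(\bs_\so)\,\psi(\bt_\st)\,
Z(\bs_\so|\bt_\so)\,Z(\bt_\st|\bs_\st)\,
\omega(\bs_\st,\bs_\so)\,\omega(\bt_\so,\bt_\st).
\end{equation}
The sum runs over the partitions of $\bs$ and $\bt$ for which $\bs_\so$ and
$\bt_\so$ have the same weight.
\end{prop}

\begin{proof}
Denote the right hand side by $\Sigma$. Let $x\in\bs$ and $y\in\bt$ have the
same color. A term can have a pole at $y=x$ only if both variables lie in parts
I or both lie in parts II. Fix the partitions of the other variables. By
\eqref{res}, the two corresponding terms have opposite residues: each residue
is, up to sign, the term of the smaller sum multiplied by
\begin{equation}\label{factor}
\psi(x)\,\omega(\bt_\so,x)\,\omega(x,\bt_\st)\,
\omega(x,\bs_\so)\,\omega(\bs_\st,x).
\end{equation}
The poles of $\omega$ cancel by symmetry. So $D(\bs)D(\bt)\Sigma$ is a
polynomial.

As a function of $\bs$, for generic $\bt$, the sum $\Sigma$ is a linear
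combination of the products
$\big(\psi\,Z(\cdot|\bt_\so)\big)*Z(\bt_\st|\cdot)$. By proposition~\ref{HC}(c)
it is admissible and decreasing. Hence $\varphi_\Sigma=\varphi_\Sigma\circ P$.

Let $X\in Y^-$. Since $D(\bs)D(\bt)\Sigma$ is a polynomial,
$\varphi_\Sigma(X)$ may be computed after expanding $\Sigma$ at large $\bt$. By
proposition~\ref{HC}(c), the terms with $\bt_\st\neq\varnothing$ have
coefficients of the form $\sum f*g$, with $g\in S$ of nonzero weight. They
contribute zero by lemma~\ref{pair}(b). The remaining term is
$\psi(\bs)Z(\bs|\bt)$, which contributes $(X\rvac,\BB(\bt))$ by \eqref{shap}.
Therefore
\[
\Sigma/\omega_<(\bs)=\varphi_\Sigma\big(F_{i_1}(s_1)\cdots F_{i_k}(s_k)\big)
=\big(P(F_{i_1}(s_1)\cdots F_{i_k}(s_k))\rvac,\BB(\bt)\big),
\]
which is \eqref{sum}.
\end{proof}

Multiplying \eqref{sum} by $D(\bs)D(\bt)$ and grouping the terms according to
the partition of $\bs$, we obtain
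\begin{align}
(\WW(\bs),\WW(\bt))&=\sum_{\bs_\so\subset\bs}
A(\bs_\so)\,D(\bs_\st)\,T_{\bs_\so},\label{WW}\\
T_{\bs_\so}&=\omega(\bs_\st,\bs_\so)\,
\Big[\big(A\,Z(\cdot|\bs_\st)\big)*\big(D\,Z(\bs_\so|\cdot)\big)\Big](\bt).
\label{T}
\end{align}
Expand these functions at large $\bs$. The factor $\omega(\bs_\st,\bs_\so)$ is
an invertible series with scalar coefficients. So proposition~\ref{HC}(c) shows
that
\begin{equation}\label{span}
\text{the coefficients of all the series $T_{\bs_\so}$ together span
$\cI_\beta$.}
\end{equation}

\begin{prop}\label{comp}
The space $\cC_\beta$ consists of those $f\in\cI_\beta$ for which $f/D$ is
decreasing. If such an $f$ is written as $A\,\Ups(X)$ plus terms of
\eqref{ideal} with $\beta''\neq0$, then $f=(\WW,X\rvac)$.
\end{prop}

\begin{proof}
The coefficients in $\bs$ of the polynomial \eqref{WW} span $\cC_\beta$, because
the coefficients of $\WW(\bs)$ span the weight space. So
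$\cC_\beta\subset\cI_\beta$ by \eqref{span}. We have already seen that $f/D$ is
decreasing for $f\in\cC_\beta$.

Conversely, let $f$ be written as in the statement. Then $f/D$ lies in
$\widehat S_\beta$. It equals $\psi\Ups(X)$ plus terms $f'*g$ with $g\in S$ of
nonzero weight. By lemma~\ref{pair}(b) and (c),
$\varphi_{f/D}(X')=(X'\rvac,X\rvac)$ for $X'\in Y^-$. If $f/D$ is decreasing,
then $\varphi_{f/D}=\varphi_{f/D}\circ P$, and \eqref{phi} gives
$f/D=(\BB,X\rvac)$.
\end{proof}

\subsection{Separation of the vacuum eigenvalues}

The next proposition is the source of all non-vanishing statements in
theorem~\ref{main}.

\begin{prop}\label{sep}
Let $J$ be an ideal of $\Lambda_\beta$. Let $\Theta_i\in\CC[u]$ be monic
polynomials of degrees $n_i\geq k_i$ such that $\prod_{y\in\bt^i}(u-y)$ divides
$\Theta_i(u)$ in $(\Lambda_\beta/J)[u]$. If \eqref{longer} holds, then
$\cI_\beta=\cC_\beta+J\cI_\beta$.
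\end{prop}

\begin{proof}
Let $s_a\in\bs$ have color $i$. By proposition~\ref{HC}(c), the factor $Z$ in
\eqref{T} which contains $s_a$ is decreasing in its $s$-variables. Apply
\eqref{decr} with $\gamma=\{s_a\}$, and add the degree of
$\omega(\bs_\st,\bs_\so)$. This gives
\begin{equation}\label{degT}
\deg_{s_a}T_{\bs_\so}\leq\nu_i-1 .
\end{equation}
The product $Q(\bs,\bt)\Delta(\bs)T_{\bs_\so}$ is a polynomial in $\bs$. Its
coefficients lie in $\cI_\beta$ by \eqref{span}, and its degree in $s_a$ is at
most $k_i+(k_i-1)+(\nu_i-1)$.

Modulo $J$ we have $\Theta(\bs)\equiv\Theta'(\bs)\,Q(\bs,\bt)$, where
$\Theta'_i\in\Lambda_\beta[u]$ has degree $n_i-k_i$. Consider the series
\[
N_{\bs_\so}=\Theta(\bs)\,\Delta(\bs)\,T_{\bs_\so}.
\]
Modulo $J\cI_\beta$ it is therefore a polynomial in $\bs$, and
\begin{equation}\label{degN}
\deg_{s_a}N_{\bs_\so}\leq n_i+k_i+\nu_i-2<m_i .
\end{equation}
Now pass to the vector space $M=\cI_\beta/(\cC_\beta+J\cI_\beta)$. The left hand
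side of \eqref{WW} has coefficients in $\cC_\beta$, so
\begin{equation}\label{rel}
\sum_{\bs_\so\subset\bs}A(\bs_\so)\,D(\bs_\st)\,N_{\bs_\so}=0
\qquad\text{in }M[\bs].
\end{equation}

Since $A_i$ and $D_i$ are coprime of degree $m_i$, the map
$(p,q)\mapsto A_ip+D_iq$ is injective on pairs of polynomials of degree less
than $m_i$. The tensor product of these maps over the $k$ variables $s_a$ is
injective as well. By \eqref{degN} and \eqref{rel}, every $N_{\bs_\so}$ is zero
in $M[\bs]$. The series $\Theta(\bs)\Delta(\bs)$ has scalar coefficients and is
invertible. So all coefficients of all $T_{\bs_\so}$ vanish in $M$, and
\eqref{span} gives $M=0$.
\end{proof}

\subsection{Zeros of the ideal}

For a linear order $\prec$ on the set $\bz\cup\{\infty\}$ put
\begin{equation}\label{mu}
\mu_\prec(\bz)=\prod_{x\prec\infty}A(x)\prod_{x\succ\infty}D(x)
\prod_{x\prec y;\ x,y\in\bz}\omega(y,x).
\end{equation}
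Near a simple collection $\bt$ this function is regular. Its factors which
vanish at $\bt$ correspond exactly to the arrows of $G(\bt)$ that point
backwards for $\prec$. Its order of vanishing is their total cost.

\begin{prop}\label{zeros}
All elements of $\cI_\beta$ vanish at $\bt$ if and only if $G(\bt)$ has an
oriented cycle. If $\bt$ is simple, then $\cI_\beta$ and the functions
$\mu_\prec$ generate the same ideal of power series at $\bt$. The least order
of vanishing in this ideal is the least total cost of a set of arrows whose
removal leaves no oriented cycle.
\end{prop}

\begin{proof}
By \eqref{Ups} and \eqref{ideal}, each element of $\cI_\beta$ is a combination
of the $\mu_\prec$ with polynomial coefficients. If $G(\bt)$ has an oriented
cycle, then every order has a backward arrow. So $\cI_\beta$ vanishes at $\bt$
when $\bt$ is simple. In general, keep one entry at each vertex of the cycle
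and perturb the other entries. Then $\bt$ is a limit of simple collections
containing the cycle, and the vanishing follows by continuity.

For the converse, fix a linear order on the vertices of $G(\bt)$. Let
$x_1\prec\dots\prec x_p$ be the finite vertices, and let $h_l$ be the
multiplicity of $x_l$ in $\bt$. Take an integer $N>k^2$. Choose a polynomial
$q_l$, of the color of $x_l$, which equals $1$ to order $N$ at $x_l$ and
vanishes to order $N$ at the other vertices of this color. Put
\[
f_l=q_l(z_1)\cdots q_l(z_{h_l}).
\]
For $h$ variables of one color, $\mathop{\rm Sym}\prod_{a<b}\omega(z_b,z_a)$ is
a polynomial of degree zero, equal to $h!$. Hence
$f_l=q_l^{*h_l}/h_l!\in S$. Let
\[
f=(Af_1)*\dots*(Af_r)*(Df_{r+1})*\dots*(Df_p)\in\cI_\beta ,
\]
where $x_r\prec\infty\prec x_{r+1}$.

Approach $\bt$ along a generic line. In one term of $f$, the variables of each
$f_l$ tend to $x_l$. Every other term has a zero of order at least $N$ from
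some $q_l$, and a pole of order at most $k^2$, so it tends to zero. Thus
\[
f(\bt)=\prod_{l\leq r}A(x_l)^{h_l}\prod_{l>r}D(x_l)^{h_l}
\prod_{l<l'}\omega(x_{l'},x_l)^{h_lh_{l'}} .
\]
If $G(\bt)$ has no oriented cycle, we may choose an order without backward
arrows, and then $f(\bt)\neq0$.

If $\bt$ is simple, all terms of $f$ are regular, and $f$ agrees with
$\mu_\prec$ to order $N$. Since $N$ is arbitrary, the two ideals of power series
coincide. Finally, removing the backward arrows of an order destroys all
cycles. Conversely, any set of arrows with this property contains the backward
arrows of some order. This proves the last assertion.
\end{proof}

This completes the proof of theorem~\ref{main}.

\subsection{Zero modes action}

For the classical series the following formula is \cite[Proposition~3.2]{LPR}.
We derive it for all $\fg$ because it is used in corollary~\ref{BE}.

\begin{prop}\label{zm}
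For every $i\in\Gamma$,
\begin{equation}\label{E0}
E_{i,0}\WW(\bt)=\sum_{x\in\bt^i}
\Big(A_i(x)\,\omega(\bt_x,x)-D_i(x)\,\omega(x,\bt_x)\Big)\WW(\bt_x).
\end{equation}
\end{prop}

\begin{proof}
Let $f=(\WW,X\rvac)\in\cC_{\beta-\alpha_i}$ be written as in
proposition~\ref{comp}. Every vector of the weight space arises in this way as
$X\rvac$, since a vector is determined by its component. The pairing of the
right hand side of \eqref{E0} with $X\rvac$ is $g=A_i*f-f*D_i$. This polynomial
lies in $\cI_\beta$, and its term with $\beta''=0$ is $A\,\Ups(F_{i,0}X)$.

Put $\tilde f=f/D$. Then
\[
g/D=(\psi_i-1)*\tilde f+\sum_{x\in\bt^i}\tilde f(\bt_x)\,\omega(x,\bt_x)
\Big(\frac{\omega(\bt_x,x)}{\omega(x,\bt_x)}-1\Big).
\]
The first term is decreasing by lemma~\ref{pair}(a). By \eqref{ratio}, the last
bracket has $\gamma$-degree at most $-1$ if $x\in\gamma$, and at most $0$
otherwise. So $g/D$ is decreasing. Proposition~\ref{comp} now gives
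$g=(\WW,F_{i,0}X\rvac)=(E_{i,0}\WW,X\rvac)$.
\end{proof}

\section{Analytical properties of off-shell Bethe vectors}\label{sec4}

\subsection{Cycles and Serre strata}

For $i\sim j$ and $y\in\CC$, the $2-\fa_{ij}$ colored points
\begin{equation}\label{wheel}
(j,y)\to(i,y+\fb_{ij})\to(i,y+\fb_{ij}+\fb_{ii})\to\dots\to(i,y-\fb_{ij})
\to(j,y)
\end{equation}
form an oriented cycle, called a wheel. The collections which contain a wheel
form the Serre strata. In symmetric coordinates these are the strata considered
in \cite{E,LPR-SR,LPR}. Longer cycles give no further zeros.

\begin{prop}\label{cycles}
The graph $G(\bt)$ has an oriented cycle if and only if $\bt$ contains a wheel,
or contains an oriented path from a zero of some $\psi_i$ to a pole of some
$\psi_j$.
\end{prop}

\begin{proof}
The cycles through $\infty$ correspond to the paths in the statement. Suppose
that $\bt$ contains no wheel but has a cycle avoiding $\infty$. The increments
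$\fb_{ij}$ along this cycle add up to zero. They are positive within a color
and negative between colors, so more than one color occurs. Cut the cycle into
maximal runs of one color.

Consider a run of color $i$ with $p$ arrows, preceded by color $j$ and followed
by color $j'$. If $p\geq|\fa_{ij}|$, then the preceding vertex and the first
$1-\fa_{ij}$ vertices of the run form a wheel. The same argument applies at the
other end. Hence $p<\min(|\fa_{ij}|,|\fa_{ij'}|)$, and
\[
p\,\fb_{ii}<2\min(|\fb_{ij}|,|\fb_{ij'}|)\leq|\fb_{ij}|+|\fb_{ij'}| .
\]
So the run, together with its entering and leaving arrows, has negative total
increment.

If $p>0$, then $|\fa_{ij}|\geq2$ and $|\fa_{ij'}|\geq2$. In finite type this
forces $|\fa_{ji}|=|\fa_{j'i}|=1$, so the neighboring runs have no arrows. Thus
the runs with $p>0$, with their entering and leaving arrows, form disjoint sets
of arrows. Each remaining arrow changes color and has negative increment. The
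total increment is negative, which is a contradiction.
\end{proof}

For simply-laced $\fg$ with $\fb_{ii}=1$ the same argument describes the paths.
A path without a wheel is either a string $x,x+1,x+2,\dots$ of one color, or a
sequence $x,x-\frac12,x-1,\dots$ whose colors follow a geodesic of the Dynkin
diagram.

\subsection{Poles, and limits on the Serre strata}

\begin{cor}\label{poles}
Assume \eqref{long}.
\begin{enumerate}
\item[\rm(a)] The zero set of $\WW$ has codimension at least $2$. So no factor
of the denominator in \eqref{their} cancels against $\WW$.
\item[\rm(b)] At a generic point of the Serre stratum \eqref{wheel}, the
differential of $\WW$ has rank $1-\fa_{ij}$, and its kernel is the tangent
space of the stratum.
\end{enumerate}
\end{cor}

\begin{proof}
(a) A wheel imposes $1-\fa_{ij}\geq2$ independent conditions. A cycle through
$\infty$ fixes at least two parameters, because $A_i$ and $D_i$ are coprime.

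(b) At a generic point the only arrows are those of the wheel. Every order has
a backward arrow, and each arrow is the only backward arrow of some order. By
proposition~\ref{zeros}, the local ideal is generated by the affine functions
which define the arrows. These are the equations of the stratum, and they span
a space of dimension $1-\fa_{ij}$. By theorem~\ref{main}(ii) the components of
$\WW$ generate the same ideal, so their differentials span the same space.
\end{proof}

Thus the limit of the line $\CC\,\WW(\bt)$ at such a point depends on the
direction of approach. The limiting lines fill a projective space of dimension
$|\fa_{ij}|$. A finite value assigned to the Bethe vector on a Serre stratum,
as in \cite[Appendix~A]{LPR}, amounts to a choice of direction.

\subsection{Chains with components of small degree}

In a chain of fundamental representations, most of the $\psi_i$ are equal to
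$1$, and \eqref{long} may fail. The parameters of one color can then supply the
missing degree for the next. We call $\bt$ \emph{free} if it is simple and
$G(\bt)$ has no arrows.

\begin{thm}\label{nested}
Fix any linear order on $\Gamma$, and let $\bt$ be free. Let $m_i(\bt)$ be the
degree, after cancellation, of the rational function
\[
\psi_i(u)\prod_{j<i}\ \prod_{x\in\bt^j}\frac{u-x-\fb_{ij}}{u-x+\fb_{ij}} .
\]
If $m_i(\bt)\geq2k_i-1+\sum_{j>i,\,j\sim i}k_j$ for all $i$ with $k_i>0$, then
$\BB(\bt)\neq0$.
\end{thm}

\begin{proof}
We first show how to remove one parameter. Suppose that $\BB(\bt)=0$, that
$x\in\bt^i$, and that $m_i\geq2k_i+\nu_i-1$ for this color $i$. We claim that
the Bethe vector with parameters $\bt_x$ vanishes in $L(\psi')$, where
\[
\psi'_j(u)=\psi_j(u)\,\frac{u-x-\fb_{ij}}{u-x+\fb_{ij}} .
\]

Choose $s_1\in\bs$ of color $i$, and let $\bs'=\bs\setminus\{s_1\}$ be generic.
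Write the right hand side of \eqref{sum} as $\psi_i(s_1)U+U'$, where the first
part collects the terms with $s_1\in\bs_\so$. This sum is zero. As functions of
$s_1$, both $U$ and $U'$ have a common denominator of degree $2k_i-1$. By
\eqref{degT}, their numerators have degree at most $2k_i+\nu_i-2<m_i$. Since
$A_i$ and $D_i$ are coprime, $U=0$.

Take the residue of $U$ at $s_1=x$. By \eqref{factor} and \eqref{ratio}, it is
$-\omega(\bt_x,x)\,\omega(\bs',x)$ times the sum \eqref{sum} written for
$\psi'$, $\bs'$ and $\bt_x$. The prefactor is nonzero because $\bt$ is free.
Hence the Bethe vector with parameters $\bt_x$ is orthogonal to its whole weight
space in $L(\psi')$. This proves the claim.

The collection $\bt_x$ is free for $\psi'$. The degree of $\psi'_i$ is at least
$m_i-1$, while $2k_i+\nu_i-1$ has dropped by $2$. So all parameters of color $i$
can be removed one after another. Now remove the colors in the chosen order.
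When color $i$ is reached, the $i$-th component of the highest weight has
degree $m_i(\bt)$, and only the colors $j\geq i$ remain. The hypothesis allows
us to continue. At the end we obtain $\rvac=0$, which is a contradiction.
\end{proof}

For example, consider the homogeneous $\mathfrak{sl}_n$ chain of $L$ vector
representations. Here $\psi_1=\big((u+1)/u\big)^L$ and $\psi_i=1$ for $i>1$.
Put $k_0=L$ and $k_n=0$. For free $\bt$ there are no cancellations, so
$m_i(\bt)=k_{i-1}$. Every Bethe vector with free parameters, on shell or off
shell, is therefore nonzero as soon as
\[
k_{i-1}\geq2k_i+k_{i+1}-1\qquad\text{for all $i\geq1$ with $k_i>0$}.
\]

\section{Conclusion}

Under the bound \eqref{long}, the off-shell Bethe vector given by the
projection method vanishes exactly on the Serre strata and on the chains which
join a zero of the highest weight to a pole. Its components generate the ideal
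\eqref{ideal}, and its order of vanishing at a simple collection is read from
the graph $G(\bt)$. These statements hold for all simple Lie algebras. They
give a converse to the vanishing results of \cite{LPR}, and they show at which
points the vector identified there is a nonzero state.

Below the bound further zeros can occur, and we have not classified them.
Theorem~\ref{nested} gives only a sufficient condition for non-vanishing in
that range. The appendix shows that \eqref{long} is optimal for
$\mathfrak{sl}_2$ and that the term $\nu_i$ cannot be dropped. We do not claim
that it is optimal for every $\fg$ and $\beta$.

\appendix

\section{Examples of $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ Bethe vectors
below the bound}\label{app}

Let $\fg=\mathfrak{sl}_2$ and $\fb_{11}=1$. Then \eqref{long} reads
$m\geq2k-1$. For $k=1$ and $m=0$ the Bethe vector is identically zero. For
$k\geq2$ we obtain an additional zero at $m=2k-2$ from a solution of the Bethe
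equations beyond the equator \cite{PS}.

Take generic monic polynomials $q_0$ and $p_0$ of degrees $k$ and $k-1$, so
that $q_0\,(q_0'p_0-q_0p_0')$ has simple roots. For large $\lambda$ put
\[
q(u)=\lambda^kq_0(u/\lambda),\qquad p(u)=\lambda^{k-1}p_0(u/\lambda),\qquad
R(u)=q(u)\,p(u-1)-q(u-1)\,p(u).
\]
The polynomial $R$ is monic of degree $2k-2$, and the distances between the
roots of $qR$ grow like $\lambda$. So $\psi(u)=R(u+1)/R(u)$ has degree $2k-2$,
and the set $\bt$ of roots of $q$ is free. At each $x\in\bt$ we have
$\psi(x)=-q(x+1)/q(x-1)$, which is the Bethe equation \eqref{Bethe}. By
\eqref{E0}, the vector $\WW(\bt)$ is killed by $E_{1,0}$. It has weight $-2$ in
the finite-dimensional module $L(\psi)$. Hence $\WW(\bt)=0$, although $G(\bt)$
has no arrows.

Now let $\fg=\mathfrak{sl}_3$, $\fb_{12}=-\frac12$ and
$\beta=\alpha_1+\alpha_2$. Then \eqref{long} reads $m_1,m_2\geq2$. Take
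\[
\psi_1(u)=\frac{u-a}{u-a'+\frac12},\qquad
\psi_2(u)=\frac{u-a'}{u-a+\frac12},\qquad a-a'\neq\pm\tfrac12 ,
\]
so that $m_i=1=2k_i-1$. The graph has an oriented cycle at exactly two points,
\[
(t^1,t^2)=(a,a-\tfrac12)\qquad\text{and}\qquad(t^1,t^2)=(a'-\tfrac12,a').
\]
By theorem~\ref{main}(i), every component of $\WW$ vanishes at both points and
has total degree at most $m_1+m_2+e-k=1$. So $\WW$ vanishes on the whole line
through them. The conclusion of theorem~\ref{main}(ii) would therefore be false
if $\nu_i$ were omitted from \eqref{long}.

\end{document}
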